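\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soft}{soft}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{The Distribution of the Lasso and the Adaptive Lasso under Arbitrary Well-Conditioned Designs in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large-sample distribution of Lasso-type estimators in a Gaussian linear model with a growing number of nonstochastic regressors. The design only needs a bounded condition number, and for the Lasso the parameter and the tuning are unrestricted. On average over the coordinates, the estimator behaves like the same estimator in a Gaussian model whose Gram matrix is essentially sparse. This model is characterized by a closed system of matrix equations. We prove that the system can be solved and that every solution gives the correct distribution. The result covers data-dependent penalties, and through them the adaptive Lasso. We also show that each single coordinate becomes approximately normal, in total variation, after a correction that involves a bounded number of regressors. Finally, we give conditions under which a Lasso coordinate has a soft-thresholding distribution.
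\end{abstract}

\section{Introduction}

P\"{o}tscher and Schneider (2011) found the finite-sample and moving-parameter limit distributions of thresholding estimators when the number $k$ of regressors may grow with sample size. Their formulas describe the Lasso and the adaptive Lasso of Zou (2006) if the design is orthogonal. For other designs they could only simulate, and they observed approximate agreement with thresholding when the design was well conditioned. This leaves open what the distribution of these estimators is for a given non-orthogonal design with $k$ large.

For fixed $k$ the Lasso is treated by Knight and Fu (2000). The exact formulas of Ewald and Schneider (2020) involve $k$-dimensional integrals. For $k$ proportional to $n$ there is a precise theory for random designs. It covers independent Gaussian entries (Bayati and Montanari (2012), Miolane and Montanari (2021)), correlated Gaussian rows (Celentano, Montanari and Wei (2023), Bellec and Zhang (2023)), non-Gaussian ensembles (Han and Shen (2023), Zhang et al.\ (2026)), and rotationally invariant matrices (Gerbelot, Abbara and Krzakala (2020)). Closest to fixed designs is Dudeja, Sen and Lu (2022). They require random column signs, and that each power of $X'X$ be within $k^{-1/2+\varepsilon}$ of a multiple of the identity, entry by entry. Gorini et al.\ (2026) analyze iterative algorithms on certain deterministic matrices. Each of these high-dimensional results restricts the structure of the design.

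We remove all structural assumptions and keep only a bound on the condition number. Roughly speaking, we show the following. Let $G=X'X$. There is a matrix $\Gamma$, essentially with boundedly many nonzero entries per row, such that
\[
X'(Y-X\hat\theta)+\Gamma(\hat\theta-\theta)
\]
is asymptotically Gaussian on bounded sets of coordinates. By the optimality conditions, $\hat\theta$ is then the estimator in a Gaussian model with Gram matrix $\Gamma$. The many weak correlations in $G$ disappear into the noise and into a renormalization of the few strong ones. The matrix $\Gamma$ is singled out by the requirement that
\[
(G-\Gamma)\bigl(I+V(G-\Gamma)\bigr)^{-1}
\]
have no large entries, where $V$ is the mean Jacobian of the estimator in the new model. A second equation fixes the noise.

Our main conclusions are these.
\begin{itemize}
\item For every well-conditioned design, a closed system of equations determines the distribution of the estimator, averaged over coordinates, and its first two moments (Theorem \ref{main}).
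\item The system allows penalties that depend on the same data. It therefore describes the adaptive Lasso (Proposition \ref{adaptive}).
\item Every individual coordinate can be made approximately normal by a correction whose size does not grow with $k$ (Theorem \ref{single}).
\item A Lasso coordinate has a soft-thresholding distribution if its regressor has no strong partial correlation with any other (Proposition \ref{threshold}). The threshold is in general not the orthogonal one.
\end{itemize}

For scalar $\Gamma$ the equations reduce to those known for rotationally invariant designs. Their form goes back to the coherent potential approximation of Soven (1967) and to expectation consistent inference (Opper and Winther (2005), Rangan, Schniter and Fletcher (2019)). Two further ideas are borrowed. We write the optimality conditions as a contraction, as in Lions and Mercier (1979), and we derive normality from a slowly varying gradient, as in Chatterjee (2009).

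Section \ref{model} describes the setting. Section \ref{LS} contains the main theorem, and Section \ref{coord} treats single coordinates. Section \ref{remarks} discusses extensions and limitations. The proofs are collected in Section \ref{prfs}.

\section{The Model and the Estimators\label{model}}

Let $Y=X\theta+u$ with $X$ a nonstochastic $n\times k$ matrix and $u\sim N(0,I_n)$. All objects, including $k$, may depend on $n$. We scale $X$ so that $X'X$ is of order one; thus $\theta_j$ is measured in units of a standard error. Let $\hat\theta$ minimize $\frac12|Y-Xb|^2+\sum_j\rho_j(b_j)$. With $G=X'X$ and $\xi=X'u$, the error $\delta=\hat\theta-\theta$ is
\begin{equation}\label{crit}
\delta(G,\xi,U)=\argmin_{t\in\mathbb R^k}\Bigl\{\tfrac12t'Gt-\xi't+\sum_j\psi_j(t_j,U_j)\Bigr\},
\end{equation}
where $\psi_j(t,U_j)=\rho_j(\theta_j+t)$. The variable $U_j$ carries any randomness in $\theta_j$ or $\rho_j$.

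We study (\ref{crit}) under the following conditions, with a constant $\kappa$ not depending on $n$.

\medskip
\noindent(A1) $G$ is symmetric and $(\xi,U)$ is a centered Gaussian vector in $\mathbb R^{2k}$. The eigenvalues of $G$ and of $\Cov(\xi,U)$, the joint covariance matrix, lie in $[1/\kappa,\kappa]$.

\smallskip
\noindent(A2) Each $\psi_j(\cdot,u)$ is finite and convex. The map $p_j(h,u)=\argmin_t\{\frac12(t-h)^2+\psi_j(t,u)\}$ is $\kappa$-Lipschitz on $\mathbb R^2$, and $\int_S|\nabla p_j(x+z)-\nabla p_j(x)|\,dx\le\kappa|z|$ for all unit squares $S$ and all $|z|\le1$.
\medskip

Write $\soft(x,\lambda)=\operatorname{sign}(x)(|x|-\lambda)_+$.

\begin{remark}\label{ex}\normalfont
(i) \emph{(Lasso)} For $\rho_j=\lambda_j|\cdot|$ we have $p_j=\soft(h+\theta_j,\lambda_j)-\theta_j$, and $U$ is a dummy variable. Condition (A2) holds uniformly over all $\theta\in\mathbb R^k$ and all $\lambda_j\ge0$. Moving parameters are thus included, under conservative as well as consistent tuning.

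(ii) \emph{(Random coefficients)} For the Lasso one may also take $\theta_j=F(U_j)$. Here $U\sim N(0,I_k)$ is independent of $\xi$, and $F$ is Lipschitz with a derivative of bounded variation.

(iii) \emph{(SCAD, MCP, elastic net)} Suppose $\rho_j(t)+at^2/2$ is convex and $X'X-aI$ is well conditioned. Then (\ref{crit}) holds with $G=X'X-aI$ and $\psi_j=\rho_j(\theta_j+t)+at^2/2$. For these three penalties $p_j$ is piecewise linear with boundedly many pieces, so (A2) holds.
\end{remark}

We use $|\cdot|$ for the Euclidean norm. For a random vector put $\|v\|_k^2=k^{-1}E|v|^2$, and for a matrix put $\|M\|_k^2=k^{-1}\tr M'M$. We write $M\approx N$ if $\|M-N\|_k\to0$, and likewise for vectors. The quadratic Wasserstein distance between the laws of two random vectors is denoted by $d_2$.

A sequence of $k\times k$ matrices $M$ with bounded operator norms is called
\begin{itemize}
\item \emph{sparse}, if the number of nonzero entries per row and per column is bounded;
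\item \emph{local}, if for each $\varepsilon>0$ there is a sparse $S$ with $\limsup\|M-S\|_k\le\varepsilon$;
\item \emph{diffuse}, if $k^{-1}\sum_j\max_iM_{ij}^2\to0$.
\end{itemize}

\section{Large-Sample Distributions\label{LS}}

\subsection{The Effective Model}

A \emph{candidate} $(\Gamma,W)$ consists of two objects:
\begin{itemize}
\item a symmetric local matrix $\Gamma$ with eigenvalues in $[1/\kappa,\kappa]$;
\item a vector $W\in\mathbb R^k$, of arbitrary mean, such that $(W,U)$ is Gaussian with covariance eigenvalues bounded away from $0$ and $\infty$.
\end{itemize}
Only the joint law of $(W,U)$ matters. The estimation error in this model is $\delta^*=\delta(\Gamma,W,U)$. Since $\Gamma$ is local, a typical coordinate of $\delta^*$ is approximately a function of boundedly many Gaussian variables (Lemma \ref{approx}).

Regress $\delta^*$ on $(W,U)$, leaving the intercept in the residual:
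\[
\delta^*=VW+RU+e,\qquad e\text{ uncorrelated with }(W,U).
\]
By Gaussian integration by parts, $V$ and $R$ are the mean Jacobians of $\delta^*$ with respect to $W$ and $U$. In particular $0\preceq V\preceq\Gamma^{-1}$. Put
\[
K=\bigl(I+V(G-\Gamma)\bigr)^{-1},\qquad T=(G-\Gamma)K .
\]
The inverse exists and is bounded by Lemma \ref{inv}. Let $\tilde e\sim N(Ee,\Cov e)$ be independent of $(\xi,U)$, and define the Gaussian vectors
\begin{equation}\label{surr}
\tilde\delta=K(V\xi+RU+\tilde e),\qquad
\tilde W=\xi-(G-\Gamma)\tilde\delta=K'\xi-T(RU+\tilde e).
\end{equation}
We call the candidate a \emph{solution} if

\medskip
\noindent(E1) $T$ is diffuse;

\smallskip
\noindent(E2) $EW\approx E\tilde W$, and $(W,U)$ and $(\tilde W,U)$ have joint covariance matrices that agree in the sense of $\approx$.
\medskip

The matrix $G$ enters these equations only through linear algebra. The estimator itself is evaluated only in the local model.

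\begin{theorem}\label{main}
Assume (A1) and (A2).

(a) Every subsequence has a further subsequence along which a solution exists.

(b) Along any sequence, every solution satisfies
\[
\frac1k\sum_{j=1}^kd_2^2\bigl((\delta_j,U_j),(\delta^*_j,U_j)\bigr)\to0,\qquad
E\delta\approx E\tilde\delta,\qquad \Cov\delta\approx\Cov\tilde\delta .
\]
\end{theorem}

Passing to subsequences in (a) is harmless, because no convergence of the designs or the parameters has been assumed. Part (b) gives in particular the estimation and prediction risks whenever $\|\delta\|_k$ is bounded. For a random design the theorem applies conditionally on $X$, whatever the distribution of $X$.

\subsection{A Scalar Special Case}

Consider Remark \ref{ex}(ii) with $F$ odd, $\lambda_j=\lambda\le\kappa$, and $\Cov\xi=G$. For $\gamma\in[1/\kappa,\kappa]$ and $\tau>0$ let $W_0\sim N(0,\tau^2)$ be independent of $\theta_1$. Put
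\[
\theta^*=\soft(\theta_1+W_0/\gamma,\lambda/\gamma),\qquad v=P(\theta^*\neq0)/\gamma,\qquad \nu=\Var(\theta^*-\theta_1-vW_0).
\]
Let $K_0=(I+v(G-\gamma I))^{-1}$ and $T_0=(G-\gamma I)K_0$.

\begin{corollary}\label{scalar}
Suppose $G^l-k^{-1}\tr(G^l)I$ is diffuse for every $l\ge1$. Then the equations
\[
\tr T_0=0,\qquad \tau^2=k^{-1}\tr(GK_0^2+\nu T_0^2)
\]
can be solved for every $n$. Any choice of solutions gives $k^{-1}\sum_jd_2^2((\hat\theta_j,\theta_j),(\theta^*,\theta_1))\to0$.
\end{corollary}

Compared with Dudeja, Sen and Lu (2022), entries of order $k^{-1/2+\varepsilon}$ are replaced by entries that tend to zero on average, at any rate. An example is $G=I+H/2$, where $H$ is a symmetric orthogonal matrix whose largest entry tends to zero.

\subsection{The Adaptive Lasso}

Let $\theta$ be nonstochastic and let $L=\theta+G^{-1}\xi$ be the least-squares estimator. The adaptive Lasso $\hat\theta_A$ uses the penalties $\lambda^2|b_j|/|L_j|$.

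Let $z\sim N(0,I_k)$ be independent of $u$. Let $\hat\theta^\varepsilon$ be the estimator obtained on replacing $|L_j|$ by $\max(|L_j+\varepsilon z_j|,\varepsilon)$. It is of the form (\ref{crit}) with $U=G^{-1}\xi+\varepsilon z$, and it satisfies (A1) and (A2) with a constant depending on $\varepsilon$.

\begin{proposition}\label{adaptive}
Suppose the eigenvalues of $G=X'X$ lie in $[1/\kappa,\kappa]$, $|\theta|^2\le\kappa k$, and $\lambda\le\kappa$. Then $\|\hat\theta_A-\hat\theta^\varepsilon\|_k\le C\varepsilon^{1/16}$ for small $\varepsilon$, where $C$ depends only on $\kappa$. Consequently, every solution of (E1) and (E2) for $\hat\theta^\varepsilon$ satisfies
\[
\limsup_n\frac1k\sum_jd_2^2(\hat\theta_{A,j}-\theta_j,\delta_j^*)\le C^2\varepsilon^{1/8}.
\]
\end{proposition}

\section{Single Coordinates\label{coord}}

The results of this section involve no averaging over coordinates. Here $G=X'X$ and $\xi=X'u$.

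\begin{theorem}\label{single}
For every $\kappa$ and $\varepsilon>0$ there is an integer $d$ with the following property. For every problem satisfying (A1) and (A2), of any dimension, and for every $i$, there is a nonstochastic $m\in\mathbb R^k$ with at most $d$ nonzero entries such that
\[
\hat\theta_i+m'X'(Y-X\hat\theta)-\theta_i
\]
is within $\varepsilon$ in total variation of the normal law with the same mean and variance. The variance lies between two positive constants depending only on $\kappa$.
\end{theorem}

The dense choice $m=G^{-1}e_i$ returns least squares, so the content of the theorem is the bound on $d$. In Remark \ref{ex}(ii) with $F$ odd, the mean is zero by symmetry.

We now return to the comparison with thresholding. Consider the Lasso with nonstochastic $\theta$, and fix a sequence of coordinates $i$. Regress the $i$-th column of $X$ on the other columns selected by the Lasso, and write the residual as $Xz$ with $z_i=1$.

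\begin{proposition}\label{threshold}
Assume (A1), and suppose that $\max_{j\ne i}(|z_j|+|(Gz)_j|)\to0$ in probability. Put $\gamma_n=E|Xz|^2$. Then there are normal variables $N_n$ such that the total variation distance between the laws of $\hat\theta_i$ and $\soft(N_n,\lambda_i/\gamma_n)$ tends to zero.
\end{proposition}

The quantity in the hypothesis can be computed from the data. It can tend to zero while the multiple correlation of the $i$-th regressor with the others stays large.

\section{Remarks\label{remarks}}

\begin{remark}\normalfont\emph{(Unknown variance)}
Suppose the tuning is scaled by the usual estimator $\hat\sigma$. Since $\hat\sigma$ is independent of $X'Y$, the results apply conditionally on $\hat\sigma$, even if $n-k$ is constant. As for thresholding, the unconditional law is a mixture over $\hat\sigma$. Here $\Gamma$ and $EW$ also vary with $\hat\sigma$.
\end{remark}

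\begin{remark}\normalfont\emph{(More regressors than observations)}
Let $X'X$ be bounded but singular. For the elastic net $\hat\theta_b$ with ridge term $b|\cdot|^2/2$, the matrix $G=X'X+bI$ is well conditioned. Adding independent $N(0,\varepsilon I)$ noise to $\xi$ restores (A1) and changes $\delta$ by at most $\sqrt\varepsilon/b$ in $\|\cdot\|_k$. So Theorem \ref{main} describes $\hat\theta_b$ to any accuracy.

For a Lasso solution $\hat\theta$, the optimality conditions give $|X(\hat\theta-\hat\theta_b)|^2\le b|\hat\theta|^2/4$. Hence the theorem also determines the prediction risk of the Lasso, provided $\|\hat\theta\|_k$ and $\|\theta\|_k$ are bounded.
\end{remark}

\begin{remark}\normalfont\emph{(Limitations)}
Our proofs use compactness, so they give no rates and no explicit value of $d$. We do not give an algorithm for solving (E1) and (E2). We do not obtain the law of the Lasso coefficients for singular designs. Nonconvex criteria such as best subset selection are not covered.
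\end{remark}

\section{Proofs\label{prfs}}

We fix a free ultrafilter on $\mathbb N$ and take all limits along it, including those in the definitions above. Convergence along every such ultrafilter implies ordinary convergence. Positive constants $c,C$ do not depend on $n$. Theorem \ref{single} is proved first, because its proof supplies the tools for Theorem \ref{main}.

\subsection{Preliminaries}

\begin{lemma}\label{inv}
Let $G$ and $\Gamma$ be symmetric with eigenvalues in $[1/\kappa,\kappa]$, and let $0\preceq V\preceq\Gamma^{-1}$. Then $I+V(G-\Gamma)$ has an inverse of norm at most $2\kappa^2$.
\end{lemma}

\begin{proof}
Let $y=x+V(G-\Gamma)x$. From $V\Gamma V\preceq V$ we get $x'(G-\Gamma)(y-x)\ge(y-x)'\Gamma(y-x)$. This rearranges to $x'Gx\le x'(G+\Gamma)y-y'\Gamma y$. Hence $|x|\le2\kappa^2|y|$.
\end{proof}

Put $s=\xi-G\delta$ and $h=\delta+s$. The optimality conditions say that $\delta_j=p_j(h_j,U_j)$. With $\eta_j(h,u)=h-2p_j(h,u)$ they become
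\begin{equation}\label{fix}
h=O\eta(h,U)+(I-O)\xi,\qquad O=(G-I)(G+I)^{-1},\qquad \|O\|\le q:=\frac{\kappa-1}{\kappa+1}.
\end{equation}
Since $\eta$ is $1$-Lipschitz in $h$, this is a contraction. Therefore $h$, $\delta$ and $s$ are $C$-Lipschitz functions of the standard normal vector $Z\in\mathbb R^{2k}$ that generates $(\xi,U)$.

Suppose $(I-O)\xi$ is changed by $te_j$, with $U$ fixed. The resulting change $\Delta$ of $h$ satisfies $|\Delta-te_j|\le|\Delta|$, that is, $2t\Delta_j\ge t^2$. Conditioning on $U$ and on the other coordinates of $(I-O)\xi$ now shows that $(h_j,U_j)$ has a density bounded by $C$.

In particular, $p_j$ is almost surely differentiable at $(h_j,U_j)$. Let $D$ and $H$ be the diagonal matrices of its partial derivatives in $h$ and in $u$. Put $\Lambda=I-2D$, so that $0\preceq D\preceq I$ and $\|\Lambda\|\le1$. The Jacobian $J=\partial\delta/\partial\xi$ satisfies $0\preceq J\preceq G^{-1}$. We write $M=EJ$.

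For $y\in\mathbb R^k$ let $\omega(y)$ solve
\begin{equation}\label{omega}
\omega=O\Lambda\omega+(I-O)y .
\end{equation}
Equivalently, $y=GD\omega+(I-D)\omega$. We have $d\delta=D\,dh+H\,dU$ and $G\,d\delta=d\xi-(I-D)dh+H\,dU$. Hence $y'd\delta=(D\omega)'d\xi+(H\omega)'dU$, and so
\begin{equation}\label{grad}
Jy=D\omega(y),\qquad (I-GJ)y=(I-D)\omega(y),\qquad \nabla_U(y'\delta)=H\omega(y).
\end{equation}

\subsection{Proofs for Section \ref{coord}}

Consider sequences $v=(v_n)$ of $\mathbb R^k$-valued functions of $Z$ with $E|v_n|^2$ bounded. Modulo null sequences they form a Hilbert space with inner product $\langle v,w\rangle=\lim Ev'w$ and norm $\|\cdot\|$. Note that this norm is not divided by $k$.

Let $Z_t=e^{-t}Z+(1-e^{-2t})^{1/2}Z'$, with $Z'$ an independent copy of $Z$, and let $P_tv=E[v(Z_t)\mid Z]$. Call $v$ \emph{stable} if $\|v(Z)-v(Z_t)\|\to0$ as $t\to0$. Stable elements form a closed subspace.

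Let $B_j$ be random variables with $|B_j|\le1$, and put $b=\lim\max_jE|B_j|$. Gaussian hypercontractivity bounds the $L^{1+e^{2t}}$ norm of $P_tv_j$ by the $L^2$ norm of $v_j$. By H\"{o}lder's inequality,
\begin{equation}\label{ui}
\|(B_jv_j)_j\|\le\|v-P_tv\|+b^{c(t)}\|v\|,\qquad c(t)>0 .
\end{equation}
For a fixed stable $v$, the left side is therefore small whenever $b$ is small.

We need three subspaces.
\begin{itemize}
\item $\mathcal F$ is the closure of $\mathcal F_0$, the space of stable $v$ for which $\sup_Z|v|$ is bounded and the Lipschitz constant $\operatorname{Lip}(v)$ tends to zero.
\item $\mathcal L$ is the closure of the nonstochastic sequences with boundedly many nonzero entries.
\item $\mathcal D$ is the orthogonal complement of $\mathcal L$ in $\mathcal F$.
\end{itemize}
Nonstochastic sequences belong to $\mathcal F_0$, and bounded nonstochastic matrices preserve $\mathcal F$. Let $\Pi$ be the orthogonal projection onto $\mathcal L$. We identify $\mathcal L$ with $\ell^2(\mathcal I)$, where $\mathcal I$ is the set of index sequences $j=(j_n)$ modulo the ultrafilter.

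\begin{lemma}\label{mult}
(a) Each $v\in\mathcal D$ is a limit of elements of $\mathcal F_0$ that satisfy $\sup_Z\max_j|v_j|\to0$.

(b) Multiplication by $D$ or by $H$ maps $\mathcal D$ into $\mathcal D$.
\end{lemma}

\begin{proof}
(a) Approximate $v$ within $\mathcal F_0$ and subtract the projection onto $\mathcal L$. We may thus assume $v\in\mathcal F_0\cap\mathcal D$. Then $\max_j|Ev_j|\to0$, and $\Var v_j\le\operatorname{Lip}(v)^2\to0$ by the Gaussian Poincar\'{e} inequality. Choose positive $r_n\to0$ with $\max_jEv_j^2\le r_n^4$. Then $P(|v_j|>r_n)\le r_n^2$. By (\ref{ui}), clipping the coordinates at $\pm r_n$ changes $v$ by a null sequence.

(b) Let $v$ be one of the approximants in (a). Mollify $\partial_hp_j$ at scale $a$ and evaluate it at $(h_j,U_j)$; call the result $\chi_j$. The vector $\chi=(\chi_j)$ is a $C/a$-Lipschitz function of $Z$ with bounded entries. The pair $(h_j,U_j)$ has a bounded density and bounded variance. By (A2), therefore, $\max_jE|D_{jj}-\chi_j|\le C\sqrt a$. So (\ref{ui}) shows that $\chi v=(\chi_jv_j)_j$ tends to $Dv$ as $a\to0$.

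It remains to check that $\chi v\in\mathcal D$. Its norm is bounded and its entries tend to zero uniformly. Moreover,
\[
\operatorname{Lip}(\chi v)\le C\operatorname{Lip}(v)+(C/a)\sup_Z\max_j|v_j|\to0 .
\]
Finally, $E|\chi_j(Z)-\chi_j(Z_t)|\le C\sqrt t/a$, so $\chi v$ is stable by (\ref{ui}). The argument for $H$ is the same.
\end{proof}

Call a bounded nonstochastic sequence $y$ \emph{flat} if $\omega(y)\in\mathcal D$. The next lemma is the central step.

\begin{lemma}\label{key}
(a) For each bounded nonstochastic $y$ there is a unique $\pi(y)\in\mathcal L$ such that $y-\pi(y)$ is flat.

(b) The sequence $y$ is flat if and only if $My$ and $(I-GM)y$ are both orthogonal to $\mathcal L$.
\end{lemma}

\begin{proof}
By Lemma \ref{mult}, $\Lambda$ preserves $\mathcal D$. Hence
\[
w\mapsto O\bigl(\Lambda(1-\Pi)w+\Pi w\bigr)+(I-O)y
\]
is a $q$-contraction of $\mathcal F$. Write its fixed point as $w=\omega+x$ with $\omega\in\mathcal D$ and $x\in\mathcal L$. Then $\omega=O\Lambda\omega+(I-O)(y-x)$, so $y-x$ is flat. This gives existence in (a).

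The ``only if'' part of (b) follows from (\ref{grad}) and Lemma \ref{mult}. Next, suppose that $x\in\mathcal L$ and that $Mx$ and $(I-GM)x$ are orthogonal to $\mathcal L$. Then $\langle x,Mx\rangle=0$. As $M\succeq0$, this forces $Mx=0$, and therefore $x=0$. This observation gives uniqueness in (a). Applied to $x=\pi(y)$, it gives the ``if'' part of (b).
\end{proof}

Call $f=x'\xi+z'U+y'\delta$ \emph{regular} if $x,z,y$ are bounded nonstochastic sequences and $y$ is flat.

For a Lipschitz function $f$ of $Z$, define $\tau_f=\int_0^\infty e^{-t}\nabla f\cdot P_t\nabla f\,dt$. Then $E[(f-Ef)\varphi(f)]=E[\tau_f\varphi'(f)]$ for Lipschitz $\varphi$, and $E\tau_f=\Var f$. Stein's method gives
\begin{equation}\label{stein}
d_{TV}\bigl(f,N(Ef,\Var f)\bigr)\le2E|\tau_f-E\tau_f|/\Var f ;
\end{equation}
see Chatterjee (2009) and Nourdin and Peccati (2012, Chapter 5).

\begin{lemma}\label{normal}
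If $f$ is regular, then $E|\tau_f-E\tau_f|\to0$. Any finite family of regular functionals is, after centering, asymptotically jointly normal, with convergence of all moments.
\end{lemma}

\begin{proof}
By (\ref{grad}) and Lemma \ref{mult}, $\nabla f$ can be approximated in $\|\cdot\|$ by bounded maps $v$ with $\operatorname{Lip}(v)\to0$. Replacing $\nabla f$ by $v$ changes $\tau_f$ by $O(\|\nabla f-v\|)$ in $L^1$. The new variable has Lipschitz constant at most $2\sup|v|\operatorname{Lip}(v)$, so its variance tends to zero. This proves the first claim.

Regular functionals form a linear space and are Lipschitz in $Z$ with bounded constants. The second claim follows from (\ref{stein}), the Cram\'{e}r--Wold device and Gaussian concentration.
\end{proof}

For $x\in\mathcal L$ define $\bar\Gamma x=\pi(Gx)$. By Lemma \ref{key}, $\bar\Gamma$ is a linear operator on $\mathcal L$. Put $\omega_x=\omega(Gx-\bar\Gamma x)$, $\alpha_x=D\omega_x$ and $\beta_x=(I-D)\omega_x$. Then
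\begin{equation}\label{ab}
G(x-\alpha_x)=\bar\Gamma x+\beta_x,\qquad\alpha_x,\beta_x\in\mathcal D .
\end{equation}

\begin{lemma}\label{Gbar}
The operator $\bar\Gamma$ is symmetric, with spectrum in $[1/\kappa,\kappa]$.
\end{lemma}

\begin{proof}
By (\ref{ab}),
\[
\langle y,\bar\Gamma x\rangle=\langle y-\alpha_y,G(x-\alpha_x)\rangle+\langle\omega_y,D(I-D)\omega_x\rangle .
\]
This is symmetric in $x$ and $y$, and for $y=x$ it is at least $\|x\|^2/\kappa$. Also $\langle x,\bar\Gamma x\rangle=\langle x,Gx\rangle-\langle\alpha_x,Gx\rangle$, and $\langle\alpha_x,Gx\rangle=\langle\alpha_x,G\alpha_x\rangle+\langle\alpha_x,\beta_x\rangle\ge0$. This gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
Let $i=(i_n)$ be coordinates in an arbitrary sequence of problems, and put $x=\bar\Gamma^{-1}e_i$. Then $y=Gx-e_i$ is flat, so $f=\delta_i+x's=x'\xi-y'\delta$ is regular.

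We have $E\nabla_\xi f=x-My$, and $My$ is orthogonal to $x$. The inequality $\Var f\ge|E\nabla f|^2$ and (A1) give $\lim\Var f\ge\|x\|^2/\kappa\ge\kappa^{-3}$. The upper bound on the variance is the Poincar\'{e} inequality.

Choose $m$ with boundedly many nonzero entries and $\|m-x\|$ small. The gradients of $f$ and $\delta_i+m's$ differ by at most $C|m-x|$. By (\ref{stein}) and Lemma \ref{normal}, the total variation distance of $\delta_i+m's$ from normality has limit at most $C\|m-x\|$.

If the theorem failed for some $\varepsilon$, we could take as the $n$-th problem a counterexample for $d=n$. This contradicts the preceding paragraph.
\end{proof}

\begin{proof}[Proof of Proposition \ref{threshold}]
For the Lasso, $D$ is almost surely the indicator of the selected set. So $\alpha_x$ vanishes off that set and $\beta_x$ vanishes on it. Apart from coordinate $i$, the vector $z$ vanishes off the selected set and $Gz$ vanishes on it.

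Multiply (\ref{ab}) by $z'$. Only the $i$-th coordinates of $\alpha_x$ and $\beta_x$ survive, and they tend to zero by Lemma \ref{mult}(a). Thus $(Gz)'x=z'\bar\Gamma x+o_p(1)$. Take $x=e_j$. Since $|z|$ is bounded, the hypothesis gives $(Gz)_j=\bar\Gamma_{ij}+o_p(1)$. Hence $\bar\Gamma e_i=\gamma e_i$ with $\gamma=\lim\gamma_n$.

It follows that $f=s_i+\gamma_n\delta_i$ is regular. Its variance is bounded below as in the previous proof, so it is asymptotically normal in total variation. The optimality conditions give $\hat\theta_i=\soft(\theta_i+f/\gamma_n,\lambda_i/\gamma_n)$.
\end{proof}

\subsection{Proofs for Section \ref{LS}}

The entries of a bounded matrix that exceed $t>0$ in absolute value form a sparse matrix. Hence a bounded $N$ is diffuse if and only if $k^{-1}\tr(SN)\to0$ for all sparse $S$, and then the same holds for all local $S$. Local matrices are closed under sums, products, transposition, and continuous functions of symmetric matrices. The product of a local and a diffuse matrix is diffuse.

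We use the construction of Loeb (1975). There is a probability measure on $\mathcal I$ such that, for every uniformly bounded array $(a_{n,j})$, the map $j\mapsto\lim a_{n,j_n}$ is measurable with integral $\lim k^{-1}\sum_ja_{n,j}$. ``Almost every'' refers to this measure. Under a relation of bounded degree, the neighbors of a null set form a null set. A bounded matrix is diffuse if and only if almost every column is orthogonal to $\mathcal L$.

\begin{lemma}\label{Gamma}
There is a symmetric local matrix $\Gamma$, with eigenvalues in $[1/\kappa,\kappa]$, such that $(G-\Gamma)e_j$ is flat for almost every $j$.
\end{lemma}

\begin{proof}
Let $s_t=\soft(\cdot,t)$ and $c_t=\mathrm{id}-s_t$, applied coordinatewise. For each $n$ and $j$ let $w^t$ solve the contraction
\[
w^t=O\bigl(\Lambda c_t(w^t)+s_t(w^t)\bigr)+(I-O)Ge_j .
\]
Let $B^t$ be the matrix with $j$-th column $s_t(Ew^t)$. Its columns have norm at most $C$ and at most $C/t^2$ nonzero entries.

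Fix $j\in\mathcal I$. Let $w=\omega+\bar\Gamma e_j$ be the fixed point in Lemma \ref{key} for $y=Ge_j$. By Lemma \ref{mult}(a), $c_t(w)\to\omega$ and $s_t(w)\to\bar\Gamma e_j$ as $t\to0$. The contraction property gives $w^t\to w$. Since $E\omega\in\mathcal D$, we obtain $B^te_j\to\bar\Gamma e_j$.

Let $A^t_{jl}=A^t_{lj}$ be whichever of $B^t_{jl}$ and $B^t_{lj}$ is smaller in absolute value. Then $A^t$ is sparse and symmetric. As $\bar\Gamma$ is symmetric, $A^t\to\bar\Gamma$ entrywise on $\mathcal I$. The columns of $A^t$ are dominated by those of $B^t$, so $A^te_j\to\bar\Gamma e_j$ in $\ell^2(\mathcal I)$ for every $j$.

If self-adjoint operators converge on a common core, then bounded continuous functions of them converge strongly (Reed and Simon (1980), Theorems VIII.20 and VIII.25). Let $g$ be truncation to $[1/\kappa,\kappa]$. By Lemma \ref{Gbar}, $g(A^t)e_j\to\bar\Gamma e_j$ for every $j$.

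By dominated convergence on $\mathcal I$, the local matrices $g(A^{1/r})$, $r\in\mathbb N$, form a Cauchy sequence for $\lim\|\cdot\|_k$. A diagonal choice $\Gamma_n=g(A_n^{1/r_n})$ represents its limit. This $\Gamma$ is local, and Fatou's lemma shows that $\Gamma e_j=\bar\Gamma e_j$ for almost every $j$.
\end{proof}

For this $\Gamma$ put
\[
\hat W=s+\Gamma\delta=\xi-(G-\Gamma)\delta .
\]
The optimality conditions give $\delta=\delta(\Gamma,\hat W,U)$ exactly. Moreover, $\hat W_j$ is regular for almost every $j$.

Let $(W,U)$ be Gaussian with the same mean and covariance as $(\hat W,U)$. This covariance is bounded above by the Poincar\'{e} inequality. The mean Jacobian of $\hat W$ in $\xi$ is $I+(\Gamma-G)M$. It has a bounded inverse by Lemma \ref{inv}, with the roles of $G$ and $\Gamma$ exchanged. So the covariance is also bounded below, by $\Var f\ge|E\nabla f|^2$. Thus $(\Gamma,W)$ is a candidate. We call it the \emph{canonical} candidate.

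A \emph{local map} is a map $\Phi:\mathbb R^{2k}\to\mathbb R^k$ with the following two properties:
\begin{itemize}
\item the coordinates $\Phi_i$ are uniformly Lipschitz, and $\Phi_i$ depends only on $(w_j,u_j)$ for $j$ in a set $\mathcal N_i$;
\item the relation $j\in\mathcal N_i$ has bounded degree in both directions.
\end{itemize}
For a local map $\Phi$ and a sparse $S$, Lemma \ref{normal} and dominated convergence on $\mathcal I$ give
\begin{equation}\label{transfer}
\begin{gathered}
\frac1k\sum_id_2^2\bigl((\Phi_i(\hat W,U),U_i),(\Phi_i(W,U),U_i)\bigr)\to0,\\
\frac1k\tr S\bigl(\Cov\Phi(\hat W,U)-\Cov\Phi(W,U)\bigr)\to0 .
\end{gathered}
\end{equation}
In particular, $E\Phi(\hat W,U)\approx E\Phi(W,U)$.

\begin{lemma}\label{approx}
For every candidate and every $\varepsilon>0$ there is a local map $\Phi$ with $\lim\|\delta^*-\Phi(W,U)\|_k\le\varepsilon$. For the canonical candidate one can require in addition that $\lim\|\delta-\Phi(\hat W,U)\|_k\le\varepsilon$.
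\end{lemma}

\begin{proof}
Consider the maps of $(w,u)$ that can be approximated by local maps in this sense, under both laws in the canonical case. This class is closed under sums, coordinatewise Lipschitz maps and limits.

It is also closed under multiplication by a local matrix $N$. To see this, let $\Phi$ be a local map, let $\mu=E\Phi(W,U)$, and let $S$ be sparse. Then $N\mu+S(\Phi-\mu)$ is a local map, and it differs from $N\Phi$ by $(N-S)(\Phi-\mu)$. Under either law $\Cov\Phi$ is bounded and $E\Phi\approx\mu$. So this difference is at most $C_\Phi\|N-S\|_k+o(1)$ in $\|\cdot\|_k$, which can be made arbitrarily small.

Now iterate (\ref{fix}) with $(\Gamma,w)$ in place of $(G,\xi)$, starting from the solution for the input $(EW,0)$. The matrix $(\Gamma-I)(\Gamma+I)^{-1}$ is local, so every iterate belongs to the class. The error after $r$ steps is at most $Cq^r$ in $\|\cdot\|_k$.
\end{proof}

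Given such a $\Phi$, let $e^\Phi(w,u)=\Phi(w,u)-V^\Phi w-R^\Phi u$ be its regression residual under the law of $(W,U)$. The matrices $V^\Phi$ and $R^\Phi$ are mean Jacobians, so they are sparse. Since the covariance of $(W,U)$ is bounded below, they are within $C\varepsilon$ of $V$ and $R$ in $\|\cdot\|_k$. Hence $V$ and $R$ are local. After centering, $e^\Phi(W,U)$ is within $\varepsilon$ of $e$.

\begin{lemma}\label{Qloc}
Let $(\Gamma_1,W_1)$ and $(\Gamma_2,W_2)$ be candidates with $(W_1,W_2,U)$ jointly Gaussian, and let $e^{(1)},e^{(2)}$ be their residuals. Then the cross-covariance matrix of $e^{(1)}$ and $e^{(2)}$ is local.
\end{lemma}

\begin{proof}
The cross-covariance of two vectors $x,y$ has $\|\cdot\|_k$-norm at most $\|x-Ex\|_k\|\Cov y\|^{1/2}$. We may therefore replace first $e^{(1)}$ by some $e^{\Phi_1}$, and then $e^{(2)}$ by some $e^{\Phi_2}$.

The variables $e_i^{\Phi_1}$ and $e_j^{\Phi_2}$ depend on Gaussian blocks of bounded size and have no linear Hermite component. Expansion in canonical coordinates bounds their covariance by $C\varrho_{ij}^2$, where $\varrho_{ij}$ is the largest canonical correlation between the two blocks.

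The covariance of each block is bounded below. Hence $\varrho_{ij}^2$ is at most a constant times the sum of the squared cross-covariances of the blocks. It follows that $\sum_j\varrho_{ij}^2$ and $\sum_i\varrho_{ij}^2$ are bounded. A matrix with bounded absolute row and column sums is local, because its entries below $t$ contribute at most $Ct$ to $\|\cdot\|_k^2$.
\end{proof}

\begin{lemma}\label{exist}
The canonical candidate is a solution, and it satisfies the conclusions of Theorem \ref{main}(b).
\end{lemma}

\begin{proof}
The Wasserstein statement follows from Lemma \ref{approx} and (\ref{transfer}). Put $\hat e=\delta-V\hat W-RU$. Then $E\hat e\approx Ee$, and
\begin{equation}\label{exact}
\delta=K(V\xi+RU+\hat e),\qquad\hat W=K'\xi-T(RU+\hat e).
\end{equation}

\emph{Step 1: for almost every $i$, the covariance of $\hat e_i$ with every regular $f$ tends to zero.} By Lemma \ref{normal}, for almost every $i$ the covariance of $e_i^\Phi(\hat W,U)$ with $f$ may be computed as if all variables involved were jointly Gaussian. It then vanishes by integration by parts, because $e_i^\Phi$ has mean gradient zero. Now let $\Phi$ run through a sequence of approximations from Lemma \ref{approx}. By Fatou's lemma, for almost every $i$ the centered variables $e_i^\Phi(\hat W,U)$ come arbitrarily close to the centered $\hat e_i$. This proves the claim.

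Linear functionals of $(\xi,U)$ with bounded coefficient vectors are regular. So almost every row of the cross-covariance of $\hat e$ and $(\xi,U)$ tends to zero in norm. By (A1), the mean Jacobian of $\hat e$ is then $\approx0$. Now (\ref{exact}) yields
\[
M\approx KV=VK' .
\]

\emph{Step 2: $T$ is diffuse.} By Lemmas \ref{Gamma} and \ref{key}(b), both $M(G-\Gamma)$ and $(I-GM)(G-\Gamma)$ are diffuse. Since $K'(G-\Gamma)=T$, the first matrix is $\approx VT$. Since $G-\Gamma=T+(G-\Gamma)VT$, the second is $\approx T-\Gamma VT$. As $\Gamma$ is local, $\Gamma VT$ is diffuse, and hence so is $T$.

\emph{Step 3: $\Cov\hat e\approx\Cov e$.} Put $N=\Cov\hat e-\Cov e$. This matrix is bounded. It is diffuse by (\ref{transfer}) applied to the maps $e^\Phi$. Let $Y_0=(K')^{-1}N$. Then
\[
MY_0\approx VN,\qquad (I-GM)Y_0\approx(I-\Gamma V)N ,
\]
and both matrices are diffuse. By Lemma \ref{key}(b), almost every column of $Y_0$ is flat.

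By (\ref{exact}), $N\hat e=Y_0'\delta-N(V\xi+RU)$. So $(N\hat e)_i$ is regular for almost every $i$, and Step 1 gives $k^{-1}\tr(N\Cov\hat e)\to0$. Also $k^{-1}\tr(N\Cov e)\to0$, because $\Cov e$ is local by Lemma \ref{Qloc}. Subtracting gives $\|N\|_k\to0$.

Steps 1 and 3 show that $(\xi,U,\hat e)$ and $(\xi,U,\tilde e)$ have asymptotically the same mean and covariance. Comparing (\ref{exact}) with (\ref{surr}) gives (E2) and the two moment statements.
\end{proof}

\begin{lemma}\label{unique}
Any two solutions can be coupled, with a common $U$, so that $\delta_1^*\approx\delta_2^*$ and $\tilde\delta_1\approx\tilde\delta_2$.
\end{lemma}

\begin{proof}
Let $Q$ range over the possible cross-covariance matrices of $\tilde e^{(1)}$ and $\tilde e^{(2)}$, given their marginal laws. These form a nonempty compact convex set. Given $Q$, let the two vectors be jointly Gaussian and independent of $(\xi,U)$. Define $\tilde\delta_l$ and $\tilde W_l$ by (\ref{surr}) for $l=1,2$.

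The conditional covariances of $W_l$ and of $\tilde W_l$ given $U$ are bounded above and below. We can therefore write
\[
\tilde W_l=E[\tilde W_l\mid U]+\Cov(\tilde W_l\mid U)^{1/2}N_l
\]
with $N_l$ standard normal, and realize $W_l$ as
\[
W_l=E[W_l\mid U]+\Cov(W_l\mid U)^{1/2}N_l .
\]
Then $(W_l,U)$ has its prescribed law, and $W_l\approx\tilde W_l$ by (E2).

Compute $\delta_l^*$ and $e^{(l)}$ from $(W_l,U)$. The cross-covariance of $e^{(1)}$ and $e^{(2)}$ is a continuous function of $Q$ with values in the same set. By Brouwer's theorem we can choose $Q$ equal to it. By Lemma \ref{Qloc}, $Q$ is then local, and so are $\Cov e^{(1)}$ and $\Cov e^{(2)}$.

Now compare the two families
\[
(\tilde W_1,\tilde W_2,U,\tilde e^{(1)},\tilde e^{(2)})\qquad\text{and}\qquad(\tilde W_1,\tilde W_2,U,e^{(1)},e^{(2)}).
\]
Their means agree. Their covariances agree except in the blocks that pair $\tilde W_l$ with the $m$-th residual. In the second family these blocks vanish, by integration by parts. In the first they equal $-T_l$ times a local matrix, so they are diffuse by (E1).

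From (\ref{surr}) we have
\[
\tilde\delta_l=V_l\tilde W_l+R_lU+\tilde e^{(l)},\qquad
\tilde s_l:=\tilde W_l-\Gamma_l\tilde\delta_l=\xi-G\tilde\delta_l .
\]
Define $\delta_l^\circ$ and $s_l^\circ$ by the first expression in each formula, with $e^{(l)}$ in place of $\tilde e^{(l)}$. Let $\Delta$ denote the difference between $l=1$ and $l=2$. All coefficient matrices in these expressions are local. Hence the norms and the inner product of $\Delta\delta^\circ$ and $\Delta s^\circ$, in the sense of $\|\cdot\|_k$, differ by $o(1)$ from those of $\Delta\tilde\delta$ and $\Delta\tilde s=-G\Delta\tilde\delta$.

Furthermore, $\delta_l^\circ\approx\delta_l^*$ and $s_l^\circ\approx s_l^*:=W_l-\Gamma_l\delta_l^*$. Each $s_l^*$ is a subgradient at $\delta_l^*$ of the same convex function $\sum_j\psi_j(\cdot,U_j)$. With $x=\|\Delta\tilde\delta\|_k$, monotonicity of subgradients gives
\[
0\le k^{-1}E(\Delta\delta^*)'\Delta s^*\le-x^2/\kappa+o(1)(1+x).
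\]
So $x\to0$, and then also $\|\Delta\delta^*\|_k\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (a), choose the ultrafilter to contain the given subsequence and apply Lemma \ref{exist}. Being a solution involves only countably many limit relations. So they all hold along some further subsequence.

For (b), a given solution is a solution along every ultrafilter. Lemma \ref{unique} transfers to it the conclusions that Lemma \ref{exist} gives for the canonical candidate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scalar}]
Since $0\le v\gamma\le1$, the eigenvalues of $K_0$ lie between two positive constants. Also $\nu\le\lambda^2/\gamma^2$, because $vW_0$ is the linear regression of $\theta^*-\theta_1$ on $W_0$ and $|\theta^*-\theta_1-W_0/\gamma|\le\lambda/\gamma$. Hence the continuous map
\[
(\gamma,\tau^2)\mapsto\bigl(\tr(GK_0)/\tr K_0,\ k^{-1}\tr(GK_0^2+\nu T_0^2)\bigr)
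\]
takes values in a fixed compact rectangle $[1/\kappa,\kappa]\times[c,C]$. Its fixed points are the solutions of the two equations, and one exists by Brouwer's theorem.

Let $r=E[(\theta^*-\theta_1)U_1]$ and $\nu_0=\nu-r^2\ge0$. Take $\Gamma=\gamma I$ and $W=K_0\xi-T_0(rU+\sqrt{\nu_0}N)$, where $N$ is an independent standard normal vector. By polynomial approximation, $T_0$ and $\Cov W-\tau^2I$ are diffuse. In particular, so is the cross-covariance $-rT_0$ of $W$ and $U$.

Now $\delta_j^*$ depends only on $(W_j,U_j)$. Hence $V\approx vI$ and $R\approx rI$, and $Ee=0$ by symmetry. The bound $C\varrho_{ij}^2$ from Lemma \ref{Qloc}, used for $i\ne j$, gives $\Cov e\approx\nu_0I$. So (E1) and (E2) hold, and Theorem \ref{main}(b) applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{adaptive}]
Let $w_j$ and $w_j^\varepsilon$ be the two sets of weights. Let $s$ and $s^\varepsilon$ be $X'$ times the two residual vectors, and put $\Delta=\hat\theta_A-\hat\theta^\varepsilon$. Then $\Delta'G\Delta=\sum_j\Delta_j(s_j^\varepsilon-s_j)$. Define the events
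\[
B_j=\{|L_j|\le\varepsilon^{1/4}\}\cup\{|z_j|>\varepsilon^{-1/4}\}.
\]
Outside $B_j$, the $j$-th summand is at most $|w_j-w_j^\varepsilon||\Delta_j|\le C\varepsilon^{1/4}|\Delta_j|$. On $B_j$ we use $\hat\theta_{A,j}s_j\ge0$ and $\hat\theta_j^\varepsilon s_j^\varepsilon\ge0$, which bound it by $\Delta_js_j^\varepsilon-\hat\theta^\varepsilon_j(G\Delta)_j+2\hat\theta_j^\varepsilon s_j^\varepsilon$. With $N_j=|\hat\theta_j^\varepsilon|+|s_j^\varepsilon|$ we obtain
\[
|\Delta|^2\le C\sqrt\varepsilon\,k+C\sum_j1_{B_j}N_j^2 .
\]

Fix $b_j=t$ and minimize the criterion of $\hat\theta^\varepsilon$ over the other coordinates. Let $f_j(t)$ be the inner product of the resulting residual with the $j$-th regressor. The slope of $f_j$ lies in $[-\kappa,-1/\kappa]$, and $f_j(\hat\theta_j^\varepsilon)=s_j^\varepsilon$. Since $\hat\theta_j^\varepsilon s_j^\varepsilon\ge0$, we get $N_j/\kappa\le|f_j(0)|\le\kappa N_j$.

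Condition on $(L_l,z_l)$ for all $l\ne j$. Then $f_j(0)$ is a $C$-Lipschitz function of $L_j$, because it does not involve the $j$-th weight. The variable $L_j$ is conditionally normal with variance $1/G_{jj}$. So $B_j$ has conditional probability at most $C\varepsilon^{1/4}$. Splitting $f_j(0)$ into its conditional mean and a remainder gives
\[
E1_{B_j}N_j^2\le C\varepsilon^{1/8}(1+EN_j^2).
\]
Finally, the optimality conditions give $(\hat\theta^\varepsilon)'G\hat\theta^\varepsilon\le(\hat\theta^\varepsilon)'GL$. Hence $\sum_jEN_j^2\le CE|L|^2\le Ck$, which proves the first claim. The second follows from Theorem \ref{main}(b).
\end{proof}

\section{References}

Bayati, M. \& A. Montanari (2012): The LASSO risk for Gaussian matrices. \emph{IEEE Transactions on Information Theory} 58, 1997--2017.

Bellec, P.~C. \& C.-H. Zhang (2023): Debiasing convex regularized estimators and interval estimation in linear models. \emph{Annals of Statistics} 51, 391--436.

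Celentano, M., Montanari, A. \& Y. Wei (2023): The Lasso with general Gaussian designs with applications to hypothesis testing. \emph{Annals of Statistics} 51, 2194--2220.

Chatterjee, S. (2009): Fluctuations of eigenvalues and second order Poincar\'{e} inequalities. \emph{Probability Theory and Related Fields} 143, 1--40.

Dudeja, R., Sen, S. \& Y.~M. Lu (2022): Spectral universality of regularized linear regression with nearly deterministic sensing matrices. arXiv:2208.02753.

Ewald, K. \& U. Schneider (2020): On the distribution, model selection properties and uniqueness of the Lasso estimator in low and high dimensions. \emph{Electronic Journal of Statistics} 14, 944--969.

Gerbelot, C., Abbara, A. \& F. Krzakala (2020): Asymptotic errors for high-dimensional convex penalized linear regression beyond Gaussian matrices. \emph{Proceedings of Machine Learning Research} 125.

Gorini, N., Jones, C., Kunisky, D. \& L. Pesenti (2026): Universality of first-order methods on random and deterministic matrices. arXiv:2604.11729.

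Han, Q. \& Y. Shen (2023): Universality of regularized regression estimators in high dimensions. \emph{Annals of Statistics} 51, 1799--1823.

Knight, K. \& W. Fu (2000): Asymptotics for lasso-type estimators. \emph{Annals of Statistics} 28, 1356--1378.

Lions, P.-L. \& B. Mercier (1979): Splitting algorithms for the sum of two nonlinear operators. \emph{SIAM Journal on Numerical Analysis} 16, 964--979.

Loeb, P.~A. (1975): Conversion from nonstandard to standard measure spaces and applications in probability theory. \emph{Transactions of the American Mathematical Society} 211, 113--122.

Miolane, L. \& A. Montanari (2021): The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning. \emph{Annals of Statistics} 49, 2313--2335.

Nourdin, I. \& G. Peccati (2012): \emph{Normal Approximations with Malliavin Calculus.} Cambridge University Press.

Opper, M. \& O. Winther (2005): Expectation consistent approximate inference. \emph{Journal of Machine Learning Research} 6, 2177--2204.

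P\"{o}tscher, B.~M. \& U. Schneider (2011): Distributional results for thresholding estimators in high-dimensional Gaussian regression models. \emph{Electronic Journal of Statistics} 5, 1876--1934.

Rangan, S., Schniter, P. \& A.~K. Fletcher (2019): Vector approximate message passing. \emph{IEEE Transactions on Information Theory} 65, 6664--6684.

Reed, M. \& B. Simon (1980): \emph{Methods of Modern Mathematical Physics I: Functional Analysis.} Academic Press.

Soven, P. (1967): Coherent-potential model of substitutional disordered alloys. \emph{Physical Review} 156, 809--813.

Zhang, T., Louart, C., Tiomoko, M. \& Z. Liao (2026): An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization. arXiv:2611.27754.

Zou, H. (2006): The adaptive lasso and its oracle properties. \emph{Journal of the American Statistical Association} 101, 1418--1429.

\end{document}
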